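# The real fusion frame homotopy problem: components and fundamental groups of spaces of operator-valued frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needham and Shonkwiler proved that spaces of complex operator-valued frames with prescribed spectral data are connected, and asked when the real spaces are. We compute the number of components of the real space, and the fundamental group of the complex space, for all ranks and all spectra. Both are read off from one integer matrix of Littlewood–Richardson numbers. We give closed formulas for ordinary frames and for tight fusion frames of equal rank. We also prove that the quaternionic spaces are 2-connected and that the operator-valued frame potential has no spurious local minima.

## 1. Introduction

Fix $d\ge2$, ranks $1\le k_1,\dots,k_N\le d$, and weakly decreasing positive vectors $r_i\in\mathbb R^{k_i}$ and $\lambda\in\mathbb R^d$. For $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ consider three spaces.

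- $\mathcal A_{\mathbb K}$ consists of the tuples of matrices $A_i\in\mathbb K^{k_i\times d}$ such that $P_i=A_i^*A_i$ has nonzero eigenvalues $r_i$ and $\sum P_i$ has spectrum $\lambda$. This is the space $\mathcal{OF}^{\mathbb K^d,\mathbf k}_{\lambda}(\mathbf r)$ of [NS].
- $\mathcal A^0_{\mathbb K}\subset\mathcal A_{\mathbb K}$ is the subspace on which $\sum P_i=\operatorname{diag}\lambda$.
- $\mathcal P_{\mathbb K}$ is the space of tuples $(P_1,\dots,P_N)$ arising from $\mathcal A_{\mathbb K}$.

If all entries of the $r_i$ equal 1 and $\lambda$ is constant, then $\mathcal P_{\mathbb K}$ is the space of *tight fusion frames* with ranks $k_i$.

### Known results

The main theorem of Needham and Shonkwiler [NS, Theorem 1.9] says that $\mathcal A_{\mathbb C}$ is path-connected. Their Questions 1.1 and 1.8 ask about connectedness over $\mathbb R$ as well. In [NS, §5] they leave the real case open and predict that $\mathcal A_{\mathbb H}$ is connected.

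The real and quaternionic connectedness results I know of concern ordinary frames, where all $k_i=1$.

- Kapovich and Millson's work on planar polygons [KM] gives disconnected real examples with $d=2$.
- Cahill, Mixon and Strawn [CMS] proved that real unit norm tight frames form a connected space when $N\ge d+2$.
- Mare [Ma1] and Caine, Needham and Shonkwiler [CNS] gave sufficient conditions for real Parseval frames with prescribed norms. The latter paper also gives conditions for higher homotopy groups to vanish. See also [BKNS] on the equal norm case.
- Mare [Ma2] recently proved that $\mathcal A^0_{\mathbb R}$ is connected in two situations. The first is that $\lambda=(1,\dots,1)$ and any $N-d$ of the $r_i$ sum to at least 1. The second is that the norms are equal, $N\ge d+2$, and $\lambda$ takes the values $1,\dots,s$, each at least twice. In the second situation he also proved that $\mathcal A^0_{\mathbb C}$ is simply connected.
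- Connectedness over $\mathbb H$ was proved in [NS2].

### New results

Put $a_0=(-\lambda_d,\dots,-\lambda_1)$, and $a_i=(r_i,0,\dots,0)\in\mathbb R^d$ for $1\le i\le N$. Write $[j]=\{1,\dots,j\}$.

Let $I=\{I(1)<\dots<I(e)\}\subset[d]$ with $0<e<d$, and let $F$ be a complete flag in $\mathbb C^d$. The Schubert variety
$$\Omega_I(F)=\{E\in\operatorname{Gr}(e,d):\dim(E\cap F_j)\ge|I\cap[j]|\text{ for all }j\}$$
has codimension $c(I)=\sum_b(d-e+b-I(b))$. Let $\sigma_I$ be its class. For $1\le j<d$, put $\partial_j\sigma_I=\sigma_{(I\setminus\{j\})\cup\{j+1\}}$ if $j\in I$ and $j+1\notin I$, and $\partial_j\sigma_I=0$ otherwise.

Call a tuple $\mathbf I=(I_0,\dots,I_N)$ of subsets of a common size $e$ *critical* if
$$\sum_i c(I_i)=e(d-e)+1\qquad\text{and}\qquad\sum_i\sum_{j\in I_i}a_{ij}>0.$$
To a critical tuple attach the vector with entries
$$v_{ij}=\int_{\operatorname{Gr}(e,d)}\partial_j\sigma_{I_i}\prod_{l\ne i}\sigma_{I_l}\quad(0\le i\le N,\ 1\le j<d),\qquad v_*=\frac1d\sum_{i,j}j\,v_{ij}.$$
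We will see that $v_*$ is an integer. Discard the zero vectors, divide each remaining vector by the gcd of its entries, and discard repetitions. The resulting $m\ge0$ vectors are the rows of a matrix $(w_*\mid W)$, whose first column $w_*$ comes from $v_*$.

Obtain $W'$ from $W$ by deleting the columns $(i,k_i)$ with $i\ge1$ and $k_i<d$. Obtain $W''$ from $W'$ by also deleting all columns $(0,j)$. The cokernel of any of these matrices is $\mathbb Z^m$ modulo the span of its columns. With $\nu=\#\{i:k_i=d\}$, define
$$\Pi(\mathcal P)=\operatorname{coker}W,\qquad\Pi(\mathcal A)=\mathbb Z^\nu\oplus\operatorname{coker}W',\qquad\Pi(\mathcal A^0)=\mathbb Z^\nu\oplus\operatorname{coker}W''.$$

In Theorems A–C we assume $\mathcal P_{\mathbb C}\ne\emptyset$.

**Theorem A.** *Let $\mathcal X$ be $\mathcal P$, $\mathcal A$ or $\mathcal A^0$.*

1. *$\mathcal X_{\mathbb R}$ has exactly $|\Pi(\mathcal X)/2\Pi(\mathcal X)|$ path components.*
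2. *$\mathcal X_{\mathbb C}$ is path-connected and $\pi_1(\mathcal X_{\mathbb C})\cong\Pi(\mathcal X)$.*
3. *$\mathrm O(d)\times\prod\mathrm O(k_i)$ permutes the components of $\mathcal A_{\mathbb R}$ transitively.*
4. *$\Pi(\mathcal P)$ is cyclic of order dividing $d$. Hence $\mathcal P_{\mathbb R}$ has at most two components, and it is connected when $d$ is odd.*

This answers Questions 1.1 and 1.8 of [NS] over $\mathbb R$. In general the answer is a finite Littlewood–Richardson computation, as is the known criterion for the existence of tight fusion frames [BLR]. In the most studied cases it has a closed form.

**Theorem B (ordinary frames).** *Let all $k_i=1$, and put $\lambda_{d+1}=0$. Call $J\subset[N]$ heavy if $1\le|J|\le d$ and*
$$\sum_{i\in J}r_i>\lambda_1+\dots+\lambda_{|J|-1}+\lambda_{|J|+1}.$$
*Then $m$ is the number of heavy sets. Let $m'$ be the number of integers $j<d$ that occur as the size of a heavy set.*

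1. *$\mathcal A^0_{\mathbb R}$ has $2^m$ components, and $\pi_1(\mathcal A^0_{\mathbb C})\cong\mathbb Z^m$. The components are classified by the signs of the minors of the $d\times N$ frame matrix with rows $[|J|]$ and columns $J$, for $J$ heavy.*
2. *$\mathcal A_{\mathbb R}$ has $2^{m-m'}$ components, and $\pi_1(\mathcal A_{\mathbb C})\cong\mathbb Z^{m-m'}$.*

In particular, Mare's sufficient condition for Parseval frames is also necessary. For equal norms, $N\ge d+2$ and *arbitrary* $\lambda$, the space $\mathcal A^0_{\mathbb R}$ is connected if and only if $\lambda_2\ge\frac1N\sum\lambda_j$. The disconnected example in [NS, §5], with $\lambda=(5,5)$ and $r=(3,3,3,1)$, has exactly eight components.

**Theorem C (tight fusion frames).** *Let all entries of the $r_i$ be 1, let $n=\sum k_i$, and let $\lambda=(n/d,\dots,n/d)$.*

1. *If all $k_i\le d/2$ and $n\ge2d$, then $\mathcal A_{\mathbb R}$ and $\mathcal P_{\mathbb R}$ are connected, and $\mathcal A_{\mathbb C}$ and $\mathcal P_{\mathbb C}$ are simply connected.*
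2. *Let all $k_i=k$, and put $q=d^2-Nk(d-k)$. If $q\le0$, the conclusions of part 1 hold. If $q>0$, then $\pi_1(\mathcal P_{\mathbb C})$ is cyclic of order $d\gcd(d,k)/q$, and $\mathcal P_{\mathbb R}$ is disconnected exactly when this integer is even.*

For example, tight fusion frames of four 3-planes in $\mathbb R^8$ form two components.

The same framework settles the other two predictions of [NS, §5].

**Theorem D.**

1. *If nonempty, $\mathcal A_{\mathbb H}$ and $\mathcal P_{\mathbb H}$ are path-connected and have $\pi_1=\pi_2=0$.*
2. *Let $\mathbb K=\mathbb R$ or $\mathbb C$, and fix the $r_i$ but not $\lambda$. Every local minimizer of $\|\sum A_i^*A_i\|^2$ (Frobenius norm) is a global minimizer.*

Part 2 is Conjecture 5.1 of [NS]. It is proved there for fusion frames when a tight one exists; see also [MRS, HLM]. Its complex case can also be deduced from Kirwan's theory [Ki].

**Method.** We replace the frame space by a semistable locus, and show that crossing an unstable real hypersurface has the same effect as applying a symmetry. The stratification we use is standard [Ki, Re]. The symmetry argument is an elementary relative of the mod 2 perfection of real Harder–Narasimhan stratifications for vector bundles [Ba, LS]. The formula for the $v_{ij}$ comes from Belkale's computation of divisor classes [Be].

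## 2. Semistability and strata

In §§2–3, $a_0,\dots,a_N\in\mathbb R^d$ are any weakly decreasing vectors with $\sum_{i,j}a_{ij}=0$. Spaces and groups are complex unless a subscript indicates otherwise. Over $\mathbb R$, "unitary" means orthogonal.

Call $(i,j)$ a *jump* if $j<d$ and $a_{ij}>a_{i,j+1}$. Let $Q_i\subset\mathrm{GL}_d$ be the block upper triangular group preserving the coordinate subspaces $\mathbb C^j$ for all jumps $(i,j)$. Then $K_i=Q_i\cap\mathrm U(d)$ is the unitary centralizer of $\operatorname{diag}a_i$. Put
$$M=\mathrm{GL}_d^{N+1},\qquad X=\prod_i\mathrm{GL}_d/Q_i=\prod_i\mathrm U(d)/K_i,$$
$$Y=\Big\{u\in\mathrm U(d)^{N+1}:\sum_iu_i\operatorname{diag}(a_i)u_i^*=0\Big\},\qquad Z=Y\Big/\prod_iK_i\subset X.$$

For $u\in M$, let $F_{ij}$ be the span of the first $j$ columns of $u_i$. A point $x\in X$ is a tuple of partial flags $x_i$, recording the $F_{ij}$ at the jumps. Equivalently, it is a tuple of Hermitian matrices $P_i$ with spectra $a_i$. For a subspace $E\subset\mathbb C^d$ set
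$$\deg_xE=\sum_ia_{id}\dim E+\sum_{\text{jumps}}(a_{ij}-a_{i,j+1})\dim(E\cap F_{ij}).\tag{1}$$
Call $x$ *semistable* if $\deg_xE\le0$ for all $E$, and *unstable* otherwise. Let $X^{ss}$ be the semistable set and $M^{ss}$ its preimage in $M$.

We use the following known result.

**Retraction theorem.** *Give $X$ its Kähler metric as a product of coadjoint orbits. The negative gradient flow of $\|\sum_{i=0}^NP_i\|^2$, extended to time $\infty$, is a strong deformation retraction of $X^{ss}$ onto $Z$.*

Here $\sum P_i$ is the moment map. The moment limit theorem and the Hilbert–Mumford criterion say that a point flows to its zero level exactly when all Mumford weights are nonnegative. These are proved without rationality assumptions in [GRS, Chapters 6 and 12]. A one-parameter subgroup with exponents $c_1>\dots>c_s$ and associated flag $V_\bullet$ has weight $-\sum_{p<s}(c_p-c_{p+1})\deg_xV_p$, so this condition is our semistability. Continuity of the retraction is Duistermaat's theorem [Le].

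Complex conjugation is an isometry preserving the function, so the retraction restricts to real points. The deformation lifts along the bundle $\mathrm U(d)^{N+1}\to X$, and the Gram–Schmidt deformation does not change flags. Therefore
$$Y_{\mathbb K}\hookrightarrow M^{ss}_{\mathbb K}\ \text{ is a homotopy equivalence for }\mathbb K=\mathbb R,\mathbb C.\tag{2}$$

From now on assume $Z\neq\emptyset$. The *polygon* of $x$ is the least concave function on $[0,d]$ lying on or above all points $(\dim E,\deg_xE)$. By (1),
$$\deg(E+E')+\deg(E\cap E')\ge\deg E+\deg E'.$$
If $E$ and $E'$ attain vertices of the polygon, this inequality and concavity force one to contain the other. So the vertices are attained by unique subspaces, which form the *Harder–Narasimhan (HN) flag*
$$0=V_0\subset V_1\subset\dots\subset V_s=\mathbb C^d.$$
Let $\mu_1>\dots>\mu_s$ be the slopes of the polygon. Let $P_V$ be the stabilizer of this flag and $\mathfrak p_V$ its Lie algebra.

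The *type* of $x$ is the table of the numbers $\dim V_p$ and $\dim(V_p\cap F_{ij})$, for jumps $(i,j)$. It determines the polygon. Partition $X$ by type into nonempty strata $S_0=X^{ss},S_1,\dots,S_\ell$, ordered by nondecreasing area under the polygon. The strata are invariant under $\mathrm{GL}_d$ and under conjugation. Put $X_h=S_0\cup\dots\cup S_h$.

Let $\mathcal I_h$ be the variety of pairs $(x,V_\bullet)$, where $V_\bullet$ is any flag having the dimension table of $S_h$. It is a homogeneous bundle over $\mathrm{GL}_d/P_V$ whose fibre is a product of $P_V$-orbits. Hence it is smooth and irreducible.

**Lemma 1.** *$X_h$ is Zariski open. Over $X_h$, the projection $\mathcal I_h\to X$ is a closed embedding with image $S_h$. In particular, $S_h$ is a smooth irreducible closed subvariety of $X_h$.*

*Proof.* Define a projective set $\mathcal I_h^+\supset\mathcal I_h$ by requiring only that each $\dim(V_p\cap F_{ij})$ be at least its prescribed value. If $(x,V_\bullet)\in\mathcal I_h^+$, the polygon of $x$ lies on or above that of $S_h$. If the two polygons differ, then $x\notin X_h$. If they agree, then $V_\bullet$ is the HN flag of $x$. In that case all the inequalities are equalities by (1), so $x\in S_h$.

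It follows that $X\setminus X_h$ is the union of the closed images of the $\mathcal I^+_{h'}$ with $h'>h$. It also follows that over $X_h$ the map $\mathcal I_h\to X$ is proper and injective, with image $S_h$. It remains to show that it is an immersion there.

A tangent vector to $\mathcal I_h$ has the form $\big(((\xi+\eta_i)\cdot x_i)_i,\ \xi\cdot V_\bullet\big)$, with $\xi\in\mathfrak{gl}_d$ and $\eta_i\in\mathfrak p_V$. Suppose that each $\xi+\eta_i$ preserves the flag $x_i$, but $\xi\notin\mathfrak p_V$. Choose $p<p'$ with $\xi V_p\not\subset V_{p'-1}$ and $p'-p$ maximal. Then $\xi$ induces a map
$$V_p/V_{p-1}\to V_{p'}/V_{p'-1}$$
of rank $t>0$. Write its kernel as $B/V_{p-1}$ and its image as $C/V_{p'-1}$.

Each $\xi+\eta_i$ induces the same map. So at each jump, $(V_p\cap F_{ij})/(B\cap F_{ij})$ injects into $(C\cap F_{ij})/(V_{p'-1}\cap F_{ij})$. Since $B$ and $C$ lie on or below the polygon,
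$$t\mu_p\le\deg V_p-\deg B\le\deg C-\deg V_{p'-1}\le t\mu_{p'}.$$
This contradicts $\mu_p>\mu_{p'}$. ∎

## 3. Walls and their signs

A *wall* is an irreducible hypersurface $D\subset X$ consisting of unstable points. By Lemma 1, taking closures gives a bijection from the strata of codimension one to the walls. The preimage of $D$ in $M$ is cut out by an irreducible polynomial $f_D$ in the matrix entries. Since $D$ is invariant under conjugation, we may take $f_D$ to have real coefficients.

The group $G=\mathrm{GL}_d\times\prod Q_i$ acts on $M$ by $u_i\mapsto gu_ib_i^{-1}$. Let $\Delta_j$ denote the leading $j\times j$ minor. A basis for the characters of $G$ is
$$y_*=\det g,\qquad y_{ij}=\Delta_j(b_i)^{-1}\quad\text{for $(i,j)$ a jump or $j=d$}.$$
These characters identify $\pi_1(G_{\mathbb C})$ with a lattice $\Lambda$, and $\pi_0(G_{\mathbb R})$ with $\Lambda/2\Lambda$. An algebraic one-parameter subgroup has a class in $\Lambda$, given by the exponents of its compositions with these characters.

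The polynomial $\det u_i$ transforms by the character $y_*y_{id}$. The zero set of $f_D$ is $G$-invariant, so $f_D$ also transforms by a character
$$\chi_D=y_*^{w_*(D)}\prod y_{ij}^{w_{ij}(D)}.$$
Put $w_{ij}(D)=0$ when $j<d$ and $(i,j)$ is not a jump. We have
$$w_{id}(D)=0,\qquad d\,w_*(D)=\sum_{i,j}j\,w_{ij}(D).\tag{3}$$
Indeed, $f_D$ is homogeneous of degree $w_{id}(D)$ in the last column of $u_i$, and is unchanged when multiples of earlier columns are added to that column. If the degree were positive, $\det u_i$ would divide $f_D$, which is impossible. The second identity holds because the scalars $(z,z,\dots,z)\in G$ act trivially.

Let $M_h$ and $\tilde S_h$ be the preimages of $X_h$ and $S_h$ in $M$. The next lemma is the key step.

**Lemma 2.** *Let $S_h$ have codimension one and closure $D$. There is $\beta\in\Lambda$ with $\langle\chi_D,\beta\rangle=1$ and with the following property. For $\mathbb K=\mathbb R,\mathbb C$, every component of $\tilde S_h\cap M_{\mathbb K}$ contains a point fixed by a one-parameter subgroup $\gamma:\mathbb K^\times\to G_{\mathbb K}$ of class $\beta$.*

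*Proof.* Take a point of the component, with image $x\in S_h$. If $x$ is real, so is its HN flag, by uniqueness. Choose a splitting $V_p=E_1\oplus\dots\oplus E_p$ over $\mathbb K$, and let $\rho(z)$ act on $E_p$ by $z^{-p}$. For any subspace $F$,
$$\lim_{z\to0}\rho(z)F=\bigoplus_p\operatorname{pr}_p(F\cap V_p),$$
where $\operatorname{pr}_p$ is the projection to $E_p$. Put $x'=\lim_{z\to0}\rho(z)x$. Then $(x',V_\bullet)\in\mathcal I_h$.

We check that $x'\in S_h$. For a subspace $C_p\subset E_p$,
$$\deg_{x'}C_p=\deg_x(V_{p-1}+C_p)-\deg_xV_{p-1}\le\mu_p\dim C_p.$$
For any subspace $E$, write $\lim_{z\to0}\rho(z)E=\bigoplus C_p$. Since $\rho$ fixes $x'$ and degree is upper semicontinuous, $\deg_{x'}E\le\sum\mu_p\dim C_p$. Thus $x'$ has the same polygon as $x$, and $x'\in S_h$.

Lifting the path $\rho(z)x$, $0\le z\le1$, gives a point $u$ over $x'$ in the chosen component. Let $t=(t_1,\dots,t_s)$ act on $E_p$ by the scalar $t_p$. This fixes $x'$, so
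$$\Gamma(t)=(t,\ u_0^{-1}tu_0,\ \dots,\ u_N^{-1}tu_N)$$
lies in $G$ and fixes $u$. The exponent of $t_p$ in $y_*(\Gamma(t))$ is $\dim E_p$. Its exponent in $y_{ij}(\Gamma(t))$ is $\dim(V_{p-1}\cap F_{ij})-\dim(V_p\cap F_{ij})$. These exponents depend only on the type.

Near $u$ use the coordinates $((1+\xi_i)u_i)_i$. In them, $\Gamma(t)$ acts by $\xi_i\mapsto t\xi_it^{-1}$. So the differential $L$ of $f_D$ at $u$ satisfies
$$L(t\xi t^{-1})=\chi_D(\Gamma(t))\,L(\xi).$$
By Lemma 1 the reduced hypersurface $f_D=0$ is smooth at $u$, so $L\ne0$. Also by Lemma 1, moving the $u_i$ independently by elements of $P_V$ near the identity keeps us in $\tilde S_h$. So $L$ vanishes on $\mathfrak p_V^{N+1}$.

Hence $L$ is nonzero on some block $\operatorname{Hom}(E_p,E_{p'})$ with $p<p'$, which gives
$$\chi_D(\Gamma(t))=t_{p'}/t_p.$$
The left side depends only on the type, and therefore so does $p'$. Define $\gamma(z)=\Gamma(t)$, where $t_{p'}=z$ and all other entries of $t$ are 1. Its class $\beta$ depends only on the type, and $\langle\chi_D,\beta\rangle=1$. ∎

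**Proposition 3.** *Let $\Phi$ be the list consisting of $\det u_0,\dots,\det u_N$ and the $f_D$ for all walls $D$.*

(a) *The characters of these polynomials define a surjection $\Lambda\to\mathbb Z^\Phi$.*

(b) *Their signs define a bijection $\pi_0(Y_{\mathbb R})\to\{\pm1\}^\Phi$.*

(c) *$Y_{\mathbb C}$ is connected, and their winding numbers define an isomorphism $\pi_1(Y_{\mathbb C})\to\mathbb Z^\Phi$.*

*Proof.* Let $\Phi_h$ consist of the determinants and the $f_D$ belonging to strata of index greater than $h$. These polynomials have no zeros on $M_h$. We prove (a)–(c) for $(M_h,\Phi_h)$ by descending induction on $h$. By (2), the case $h=0$ is the proposition. For $h=\ell$ the statements are standard facts about $\mathrm{GL}_d$.

Let $h\ge1$. We have $M_{h-1}=M_h\setminus\tilde S_h$. The codimension of $S_h$ is positive, because $S_0$ is open and dense. If it is at least two, we remove a closed submanifold of real codimension at least four from the complex space. From the real space we remove a closed, possibly empty, submanifold of codimension at least two. The statements are unaffected.

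Now let the codimension be one. Then $\Phi_{h-1}=\Phi_h\cup\{f_D\}$, and $\tilde S_h$ is the regular zero set of $f_D$ in $M_h$. Take $\beta$ from Lemma 2. The polynomials of $\Phi_h$ are nonzero at a fixed point of $\gamma$, so their characters vanish on $\beta$. As $\langle\chi_D,\beta\rangle=1$, statement (a) follows by induction.

For (b), statement (a) reduced mod 2 shows that all sign patterns occur. Let $\tau$ be the involution of $\pi_0(M_{h-1}\cap M_{\mathbb R})$ induced by the component $\beta\bmod2$ of $G_{\mathbb R}$.

Each component of $\tilde S_h\cap M_{\mathbb R}$ is adjacent to exactly one component of $M_{h-1}\cap M_{\mathbb R}$ on the side $f_D>0$, and to exactly one on the side $f_D<0$. By Lemma 2 it contains a point fixed by an element $\gamma(-1)$, and this element reverses the sign of $f_D$. So $\tau$ exchanges the two adjacent components.

Take two real points of $M_{h-1}$ with the same signs. By induction they are joined by a real path in $M_h$, which we may make transverse to $\tilde S_h\cap M_{\mathbb R}$. The number of crossings is even, because $f_D$ has the same sign at both ends. Each crossing changes the component by $\tau$. So the endpoints lie in the same component, which proves (b).

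For (c), $M_{h-1}$ is connected because it is Zariski open in $M$. The map $\pi_1(M_{h-1})\to\pi_1(M_h)$ is onto. Since $\tilde S_h$ is connected, the kernel is normally generated by one meridian.

Choose $u'\notin\tilde S_h$ close to the fixed point of $\gamma$. The loop $\gamma(z)u'$, $|z|=1$, stays close to that point, and $f_D$ winds once along it. So this loop is a meridian. As an orbit of a circle action on $M_{h-1}$, it is central in $\pi_1(M_{h-1})$. Thus the kernel is cyclic, and the winding number of $f_D$ maps it isomorphically onto $\mathbb Z$. With the inductive hypothesis this gives (c). ∎

## 4. Proof of Theorem A

**Lemma 4.** *The map $D\mapsto(w_*(D),w_{ij}(D))$ is a bijection from the walls to the rows of $(w_*\mid W)$.*

*Proof.* By Proposition 3(a) and (3), these vectors are primitive and linearly independent. In particular they are distinct.

Let $\mathrm{Fl}$ be the complete flag variety and $\hat X=\mathrm{Fl}^{N+1}$. The irreducible unstable hypersurfaces of $\hat X$ are exactly the preimages $\hat D$ of the walls. The classes $\alpha_{ij}=c_1(F_{ij}^*)$, for $j<d$, form a basis of $H^2(\hat X)$. The transformation law of $f_D$ gives
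$$[\hat D]=\sum w_{ij}(D)\,\alpha_{ij}.$$

For a tuple $\mathbf I$ of $e$-subsets, let
$$\mathcal J_{\mathbf I}=\{(E,x)\in\operatorname{Gr}(e,d)\times\hat X:\ E\in\Omega_{I_i}(x_i)\text{ for all }i\}.$$
This is a locally trivial bundle over the Grassmannian whose fibre is a product of Schubert varieties. So it is irreducible of codimension $\sum c(I_i)$, and its class is the product of the classes of the $N+1$ conditions.

By [Be, §3.1], the variety $\{(E,F):E\in\Omega_I(F)\}\subset\operatorname{Gr}(e,d)\times\mathrm{Fl}$ has class
$$\sigma_I\otimes1+\sum_j\partial_j\sigma_I\otimes c_1(F_j^*)+(\text{terms of higher degree on }\mathrm{Fl}).$$
Hence, for critical $\mathbf I$, the pushforward of $[\mathcal J_{\mathbf I}]$ to $\hat X$ is $\sum v_{ij}\alpha_{ij}$.

On $\mathcal J_{\mathbf I}$, formula (1) gives $\deg_xE\ge\sum_i\sum_{j\in I_i}a_{ij}$. So for critical $\mathbf I$ the image in $\hat X$ is unstable, and the pushforward is either zero or a positive integer multiple of some $[\hat D]$. In the second case, (3) shows that $(v_*,v_{ij})$ is the same multiple of $(w_*(D),w_{ij}(D))$. Thus every row comes from a wall.

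Conversely, let $D$ be a wall, and let $\hat S\subset\hat D$ be the preimage of its stratum. On $\hat S$, consider the exact Schubert positions of the first HN subspace $V_1$ relative to the $N+1$ flags. Some tuple $\mathbf I$ occurs on a Zariski dense subset, and $\sum_i\sum_{j\in I_i}a_{ij}=\deg V_1>0$.

The image of $\mathcal J_{\mathbf I}$ is closed, irreducible and unstable, and contains $\hat D$. So it equals $\hat D$. The fibre over a point of $\hat S$ consists of $V_1$ alone, because only $V_1$ attains that vertex of the polygon. Therefore $\dim\mathcal J_{\mathbf I}=\dim\hat X-1$. So $\mathbf I$ is critical, and it produces the vector of $D$. ∎

We now compute with three principal bundles with group $\prod K_i$. Over $\mathbb C$ this group is connected, so $\pi_1$ of the base is $\pi_1$ of the total space modulo the image of $\pi_1(\prod K_i)$. Over $\mathbb R$, $\pi_0$ of the base is the set of orbits of $\pi_0(\prod K_i)$ on $\pi_0$ of the total space. By Proposition 3, the real computation is the reduction mod 2 of the complex one, with signs in place of winding numbers. So it suffices to describe the complex one.

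Write $\pi_1(Y)=\bigoplus_{i=0}^N\mathbb Z\epsilon_i\oplus\mathbb Z^m$, where $\epsilon_i$ corresponds to $\det u_i$. The group $\pi_1(K_i)$ has the basis dual to the $\Delta_j$, for $(i,j)$ a jump or $j=d$. Let $W_{ij}\in\mathbb Z^m$ be column $(i,j)$ of $W$. It is zero unless $(i,j)$ is a jump.

*The space $\mathcal P$.* We have $\mathcal P=Y/\prod K_i$. The relations are the $\epsilon_i$ and the $W_{ij}$. So the quotient is $\operatorname{coker}W$.

*The space $\mathcal A$.* The singular value decomposition
$$A_i=g_i\,\big(\operatorname{diag}\sqrt{r_i}\ \ \ 0\big)\,u_i^*,\qquad g_i\in\mathrm U(k_i),$$
gives $\mathcal A=\big(Y\times\prod_{i\ge1}\mathrm U(k_i)\big)/\prod K_i$. Here $\kappa\in K_i$ multiplies $u_i$ on the right. For $i\ge1$, its leading $k_i\times k_i$ block also multiplies $g_i$ on the right.

Let $\theta_i$ generate $\pi_1(\mathrm U(k_i))$. The relations are as before, with one change for each $i\ge1$.

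- If $k_i<d$, the relation $W_{ik_i}$ becomes $W_{ik_i}+\theta_i$. It only eliminates $\theta_i$.
- If $k_i=d$, the relation $\epsilon_i$ becomes $\epsilon_i+\theta_i$. It leaves a free summand $\mathbb Z$.

So the quotient is $\mathbb Z^\nu\oplus\operatorname{coker}W'$.

*The space $\mathcal A^0$.* Let $Y^0\subset Y$ be the subset where $u_0$ is the order-reversing permutation matrix. Left multiplication gives $Y\cong\mathrm U(d)\times Y^0$. The function $\det u_0$ detects exactly the first factor, on $\pi_1$ over $\mathbb C$ and on $\pi_0$ over $\mathbb R$. So Proposition 3(b),(c) hold for $Y^0$ with $\det u_0$ omitted. Now
$$\mathcal A^0=\Big(Y^0\times\prod_{i\ge1}\mathrm U(k_i)\Big)\Big/\prod_{i\ge1}K_i.$$
The relations $W_{0j}$ are absent, so the quotient is $\mathbb Z^\nu\oplus\operatorname{coker}W''$. This proves parts 1 and 2.

By Proposition 3(a),(b), the group $\mathrm O(d)\times\prod K_{i,\mathbb R}$ is transitive on $\pi_0(Y_{\mathbb R})$. This gives part 3.

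By Proposition 3(a), the columns of $(w_*\mid W)$ generate $\mathbb Z^m$. So $w_*$ generates $\operatorname{coker}W$. By (3), $dw_*$ vanishes in that group. This gives part 4. ∎

## 5. Proof of Theorem B

Nonemptiness forces $N\ge d$. For $i\ge1$, let $\phi_i$ be the first column of $u_i$. Formula (1) becomes
$$\deg E=\sum_{i:\,\phi_i\in E}r_i-\sum_{j=1}^d(\lambda_j-\lambda_{j+1})\dim\big((E+F_{0,d-j})/F_{0,d-j}\big).$$
For $B\subset[N]$, let $\rho_j(B)$ be the rank of $(\phi_i)_{i\in B}$ in the $j$-dimensional space $\mathbb C^d/F_{0,d-j}$. It suffices to test subspaces spanned by some of the $\phi_i$. So $u$ is semistable exactly when
$$\sum_{i\in B}r_i\le\sum_{j=1}^d(\lambda_j-\lambda_{j+1})\,\rho_j(B)\qquad\text{for all }B\subset[N].\tag{4}$$

For $1\le|J|\le d$, let $p_J$ be the determinant formed from $(\phi_i)_{i\in J}$ and the first $d-|J|$ columns of $u_0$. These are pairwise nonproportional irreducible polynomials.

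If no $p_J$ vanishes, every $\rho_j(B)$ has its largest possible value $\min(j,|B|)$. Then (4) holds, because some point is semistable. Hence each $f_D$ is a scalar multiple of some $p_J$.

At a general point of $\{p_J=0\}$, no other minor vanishes. There $\rho_{|J|}(J)=|J|-1$, and all other $\rho_j(B)$ equal $\min(j,|B|)$. Indeed, unless $(j,B)=(|J|,J)$, some $j$-set other than $J$ contains $B$ or is contained in $B$. So the only inequality in (4) that can fail is
$$\sum_{i\in J}r_i\le\lambda_1+\dots+\lambda_{|J|}-(\lambda_{|J|}-\lambda_{|J|+1}).$$
It fails exactly when $J$ is heavy. Thus the walls correspond to the heavy sets.

The row of $W$ belonging to $J$ has a 1 in the columns $(i,1)$ for $i\in J$, and a 1 in column $(0,d-|J|)$ if $|J|<d$. Its other entries vanish. So $W''=0$, and the nonzero columns of $W'$ are $m'$ vectors of zeros and ones with disjoint supports. Theorem A gives the stated counts and groups.

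On $Y^0$, the polynomial $p_J$ is, up to a fixed sign, the minor of $(\phi_1\cdots\phi_N)$ with rows $[|J|]$ and columns $J$. The real frame vectors are $\pm\sqrt{r_i}\,\phi_i$. So the heavy minors never vanish on $\mathcal A^0_{\mathbb R}$, and all $2^m$ sign patterns occur. These patterns therefore classify the $2^m$ components. ∎

We verify the consequences stated after Theorem B. For Parseval frames only $d$-sets can be heavy. A $d$-set is heavy exactly when the other $N-d$ numbers $r_i$ sum to less than 1.

Next let all $r_i=r$, let $N\ge d+2$, and pad $\lambda$ with zeros to length $N$. For $2\le j\le d$,
$$\sum_{b\le j}(\lambda_b-r)=\frac1N\sum_{b\le j<c}(\lambda_b-\lambda_c)\ge\frac{j(N-j)}N(\lambda_j-\lambda_{j+1})\ge\lambda_j-\lambda_{j+1}.$$
So only singletons can be heavy, and they are heavy exactly when $r>\lambda_2$.

## 6. Proof of Theorem C

**Part 1.** By Theorem A and Lemma 4, it suffices to show that there are no walls. Here $X=\prod_i\operatorname{Gr}(k_i,d)$. An unstable point has a subspace $E$ of dimension $0<e<d$ such that the numbers $l_i=\dim(E\cap F_{ik_i})$ satisfy
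$$L:=\sum l_i>ne/d\ge2e.$$
Put $e'=d-e$ and $l_i'=k_i-l_i$. For fixed $E$, the $i$th condition has codimension $l_i(e'-l_i')$. So the points admitting such an $E$ form a set of codimension at least
$$C=e'L-\sum l_il_i'-ee'.$$
Using $k_i\le d/2$ and Cauchy–Schwarz,
$$\sum l_il_i'\le\frac d2\sum\frac{l_il_i'}{k_i}=\frac d2\Big(L-\sum\frac{l_i^2}{k_i}\Big)\le\frac d2\cdot\frac{L(n-L)}n<\frac{e'L}2.$$
Thus $C>e'(L-2e)/2$. This gives $C\ge2$ unless $e'=1$ and $L=2e+1$.

In that remaining case, $\sum l_i'=n-L<L/e\le3$, so $\sum l_i'\le2$. Also $l_i\le d/2-1$ whenever $l_i'>0$. Hence $\sum l_il_i'\le d-2$, and $C=d-\sum l_il_i'\ge2$. So there are no walls.

**Part 2.** Fix $N$, and write $\mathcal A(d,k)$ for the space, with $n=Nk$. We use the two complement operations of [CFMWZ].

- *Spatial complement*, for $k<d$. Complete each $A_i$ to a unitary $d\times d$ matrix. The new rows give a point of $\mathcal A(d,d-k)$.
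- *Naimark complement*, for $d<n$. Stack the $A_i$ and scale by $\sqrt{d/n}$ to obtain an isometry. Complete it to a unitary $n\times n$ matrix. The new columns, rescaled, give a point of $\mathcal A(n-d,k)$.

In each case, the space of completions of determinant one is a bundle over both frame spaces. Its fibres are products of special orthogonal groups over $\mathbb R$, and of special unitary groups over $\mathbb C$. So both operations preserve $\pi_0(\mathcal A_{\mathbb R})$ and $\pi_1(\mathcal A_{\mathbb C})$. They also preserve $q$ and $\delta=\gcd(d,k)$.

Nonemptiness implies $k\le d\le n$ at every stage. Apply the first operation when $d/2<k<d$, and the second when $d<n<2d$. Each step decreases $d+k$. So we reach one of three cases:
$$2k\le d\le n/2,\qquad\qquad k=d,\qquad\qquad d=n.$$
In the first case $q\le0$, and in the other two $q>0$.

If $q\le0$, part 1 therefore gives the claim for $\mathcal A$. The claim for $\mathcal P$ follows from the bundle $\mathcal A\to\mathcal P$.

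Suppose $q>0$, and work over $\mathbb C$. In both terminal cases, $\mathrm U(d)\times\mathrm U(k)^N$ acts transitively on $\mathcal A(d,k)$. Let $H$ be a stabilizer and $R$ its representation on $\mathbb C^d$.

- If $k=d$, then $H=\mathrm U(\delta)$, $R$ is its standard representation, $\mathbb C^n\cong R^{\oplus N}$, and $q=\delta^2$.
- If $d=n$, then $H=\mathrm U(\delta)^N$, $R$ is the sum of the $N$ standard representations, $\mathbb C^n\cong R$, and $q=N\delta^2$.

In both cases $\dim R=q/\delta$, and $\det R$ maps $\pi_1(H)$ onto $\mathbb Z$.

A complement is unique up to a unique unitary change of the new rows or columns. So the two operations preserve transitivity and identify the stabilizers. In the representation ring of $H$, they replace the pair $(\mathbb C^d,\mathbb C^n)$ by $(\mathbb C^d,\,N\mathbb C^d-\mathbb C^n)$ and by $(\mathbb C^n-\mathbb C^d,\,\mathbb C^n)$ respectively. Both members therefore remain integer multiples of $R$.

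For the original parameters we obtain $\mathcal P_{\mathbb C}=\mathrm U(d)/H$, where $H$ acts on $\mathbb C^d$ by $d\delta/q$ copies of $R$. Hence $\pi_1(\mathcal P_{\mathbb C})$ is cyclic of order $d\delta/q$. Theorem A gives the real statement. ∎

## 7. Proof of Theorem D

**Part 1.** Identify $\mathbb H^d$ with $\mathbb C^{2d}$, equipped with an antiunitary map $\mathbf j$ satisfying $\mathbf j^2=-1$. Apply §2 in dimension $2d$, with every eigenvalue repeated twice.

The map $\mathbf j$ induces an antiholomorphic isometric involution of $X$, which preserves the strata and the flow. Its fixed set $X_{\mathbb H}$ is a product of quaternionic flag manifolds. This set has a cell decomposition with all dimensions divisible by 4, so it is 2-connected. By the retraction theorem, $X^{ss}\cap X_{\mathbb H}$ deformation retracts onto $\mathcal P_{\mathbb H}$.

For $h\ge1$, the set $S_h\cap X_{\mathbb H}$ is empty or a closed submanifold of positive codimension in $X_h\cap X_{\mathbb H}$. The HN flag of a point of $X_{\mathbb H}$ is quaternionic, by uniqueness. So Lemma 1 identifies $S_h\cap X_{\mathbb H}$ with an open subset of the fixed manifold in $\mathcal I_h$.

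That manifold fibres over a quaternionic flag manifold, with fibre a finite union of products of quaternionic Schubert cells. Its dimension is therefore divisible by 4. So each nonempty $S_h\cap X_{\mathbb H}$ with $h\ge1$ has codimension at least 4.

Removing these submanifolds one at a time does not change $\pi_0$, $\pi_1$ or $\pi_2$. Thus $\mathcal P_{\mathbb H}$ is 2-connected. So is $\mathcal A_{\mathbb H}$, which fibres over it with 2-connected fibre $\prod\mathrm{Sp}(k_i)$.

**Part 2.** Define $X$ and $\deg$ as in §2, using only $a_1,\dots,a_N$. The map $(A_i)\mapsto(P_i)\in X_{\mathbb K}$ is open. So it suffices to treat a local minimizer $x\in X_{\mathbb K}$ of $\|T_x\|^2$, where $T_x=\sum P_i$. Write $T=T_x$. The first variation gives $[T,P_i]=0$ for all $i$.

Orthogonal projections satisfy $\operatorname{tr}(\operatorname{pr}_E\operatorname{pr}_F)\ge\dim(E\cap F)$, with equality if they commute. So for every $y\in X$ and every subspace $E$,
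$$\operatorname{tr}(\operatorname{pr}_ET_y)\ge\deg_yE,\tag{5}$$
with equality if $E$ is invariant under all the matrices of $y$.

Let $E\subset\mathbb K^d$ be the sum of the eigenspaces of $T$ with eigenvalue above some threshold, and let $e=\dim E$. Then $\deg_xE$ is the sum of the $e$ largest eigenvalues of $T$. Let $P_E\subset\mathrm{GL}_d(\mathbb K)$ be the stabilizer of $E$. We claim that
$$\mathrm{GL}_d(\mathbb K)\times P_E^N\to X_{\mathbb K},\qquad(g,b_1,\dots,b_N)\mapsto(gb_ix_i)_i$$
is a submersion at the identity.

Suppose not. Taking orthogonal complements gives matrices $\xi_i$, not all zero, with $\sum\xi_i=0$, such that $\xi_i$ is orthogonal to the Lie algebras of the stabilizers of $E$ and of $x_i$.

For each $i$ choose a common orthonormal eigenbasis of $T$ and $P_i$, with eigenvalues $t_\alpha$ and $p_\alpha$. In this basis, $(\xi_i)_{\beta\alpha}\ne0$ implies $t_\alpha>t_\beta$ and $p_\alpha>p_\beta$. Let $\eta_i$ be the skew-Hermitian matrix with $(\eta_i)_{\beta\alpha}=(\xi_i)_{\beta\alpha}/(p_\alpha-p_\beta)$ at these positions, and with zeros outside these positions and their transposes. Then $[\eta_i,P_i]=\xi_i+\xi_i^*$.

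Along the curve $(e^{z\eta_i}P_ie^{-z\eta_i})_i$, the first derivative of $T$ at $z=0$ vanishes, because $\sum\xi_i=0$. The second derivative of $\|T\|^2$ is therefore
$$2\sum_i\operatorname{tr}\big(T[\eta_i,[\eta_i,P_i]]\big)=-2\sum_i\sum_{\alpha,\beta}(t_\alpha-t_\beta)(p_\alpha-p_\beta)\,|(\eta_i)_{\beta\alpha}|^2<0.$$
This contradicts local minimality and proves the claim.

So every $y$ near $x$ in $X_{\mathbb K}$ has an $e$-dimensional subspace, of the form $gE$, of degree $\deg_xE$. The set of $y\in X_{\mathbb C}$ having an $e$-dimensional subspace of at least this degree is Zariski closed. A nonempty open subset of $X_{\mathbb K}$ is Zariski dense, so this set is all of $X_{\mathbb C}$.

By (5) and Ky Fan's maximum principle, the sum of the $e$ largest eigenvalues of any $T_y$ is at least the corresponding sum for $T$. This holds for each $e$ at which the spectrum of $T$ drops, and with equality for $e=0$ and $e=d$. Between these values of $e$, the partial sums for $T$ are linear and those for $T_y$ are concave. Hence the spectrum of $T_y$ majorizes that of $T$, and $\|T_y\|^2\ge\|T\|^2$. ∎
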